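\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\title[Flat and FP-injective envelopes]{Flat envelopes and FP-injective envelopes over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\wdim}{\operatorname{w.gl.dim}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ov}{\overline}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{facts}[thm]{Facts}
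\newtheorem{set}[thm]{Setting}
\newtheorem{expl}[thm]{Example}

\begin{document}

\begin{abstract}
We characterise the rings over which every module has a flat envelope, a problem which goes back to Enochs' paper of 1981. We adapt the method by which Bazzoni and Le Gros described the $1$-tilting cotorsion pairs that provide covers. Explicitly, every right $R$-module has a flat envelope if and only if $R$ is left coherent and has a right T-nilpotent ideal $I$ with two properties: second syzygies of finitely presented left modules have projective covers which are isomorphisms modulo $I$, and $\Tor_3^R(R/I,-)$ satisfies a descending chain condition. We call these rings syzygy-perfect. A commutative ring is syzygy-perfect exactly when it is coherent and its quotient by the sum of its artinian direct factors has weak global dimension at most two. We also characterise the rings over which every module has an FP-injective envelope.
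\end{abstract}

\maketitle

\section{Introduction}

Whether a class of modules provides minimal approximations often depends on a chain condition on the ring. The model for results of this kind is Bass' Theorem~P \cite{Bass}, which describes the rings with projective covers in terms of T-nilpotence and of descending chains of principal ideals.

In this paper we determine when the class $\F_0$ of flat right $R$-modules is enveloping.

Enochs introduced flat covers and flat envelopes together in \cite{Eno}. Flat covers turned out to exist over every ring \cite{BEE}. For envelopes, Enochs showed that $\F_0$ is preenveloping precisely when $R$ is left coherent, and that over a commutative domain it is enveloping precisely when $R$ is coherent of weak global dimension at most two. He left open the description of all the rings with flat envelopes.

Asensio Mayor and Mart\'inez Hern\'andez obtained results for commutative rings in \cite{AM88}. There are two classical families of examples, namely the left coherent rings of weak global dimension at most two and the left coherent right perfect rings (see \cite{AM93}). Saor\'in \cite{Sao} described the commutative rings whose modules have monomorphic flat envelopes, and Mart\'inez Hern\'andez, Saor\'in and del Valle \cite{MSV} studied essential flat envelopes over noncommutative rings. To our knowledge, no characterisation without extra hypotheses on the ring or on the envelopes has been given.

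Our approach comes from the paper \cite{BLG2} of Bazzoni and Le Gros, on covers for $1$-tilting cotorsion pairs over commutative rings. They first apply the T-nilpotence theorem of Enochs and Xu \cite{Xu} to a countable direct sum of covers. They then approximate a module built from a Bass presentation, and transport this approximation to a quotient ring, where Bass' argument applies. Their converse rests on a Nakayama lemma. We follow the same three steps. The transport in \cite{BLG2} uses a Matlis equivalence, which is not available here. Its place is taken by a mapping cone and by a right derived functor of the tensor product.

We summarise the results. The main one is Theorem~\ref{T:main}, which holds for every ring $R$:
\[
\F_0 \text{ is enveloping}\ \Leftrightarrow\
\begin{cases}
R \text{ is left coherent, and for some right T-nilpotent ideal } I,\\
\text{second syzygies have the form } Q/Z \text{ with } Z\subseteq IQ,\\
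\Tor_3^R(R/I,-) \text{ has the descending chain condition on images.}
\end{cases}
\]
Here the last two conditions concern finitely presented left modules, and $Q$ is finitely generated projective (see Definition~\ref{D:sp}). The two classical families are the cases $I=0$ and $I=J(R)$. For a commutative ring the answer is more explicit (Theorem~\ref{T:comm}). If $\fa$ is the sum of the artinian direct factors of $R$, then
\[
\F_0 \text{ is enveloping}\ \Leftrightarrow\ R \text{ is coherent and } \wdim R/\fa\leq 2 .
\]

We also settle the corresponding question for FP-injective modules over an arbitrary ring (Theorem~\ref{T:fp}). The earlier answers known to us concern Pr\"ufer domains \cite{Baz} and commutative semihereditary rings \cite{BLG1}. In contrast with the flat case, coherence is not necessary.

The paper is organised as follows. Section~\ref{S:prelim} collects facts on envelopes and T-nilpotent ideals. In Section~\ref{S:res} we define syzygy-perfect rings and study flat resolvents modulo an ideal. In Section~\ref{S:nec} we show that a ring with flat envelopes is syzygy-perfect, and in Section~\ref{S:suff} we prove the converse. Section~\ref{S:comm} treats commutative rings and Section~\ref{S:fp} treats FP-injective envelopes.

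\section{Preliminaries}\label{S:prelim}

Rings are associative and unital, ideals are two-sided, and modules are right modules unless we say otherwise. We write $M^*=\Hom_R(M,R)$ and $M^+=\Hom_{\mathbb Z}(M,\mathbb Q/\mathbb Z)$.

\subsection{Envelopes}
Let $\C$ be a class of modules closed under direct sums and direct summands. A map $w\colon M\to F$ with $F\in\C$ is a \emph{$\C$-preenvelope} if every map from $M$ to a module in $\C$ factors through $w$. It is a \emph{$\C$-envelope} if moreover every endomorphism $h$ of $F$ with $hw=w$ is an automorphism. The class $\C$ is \emph{enveloping} if every module has a $\C$-envelope.\begin{facts}\label{F}
We use the following published results.
\begin{enumerate}
\item[(i)] If $M$ has a $\C$-envelope and $v\colon M\to G$ is a $\C$-preenvelope, then $G=F\oplus D$, where $v(M)\subseteq F$ and $M\to F$ is a $\C$-envelope. A finite direct sum of $\C$-envelopes is a $\C$-envelope \cite[Section 1.2]{Xu}.
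\item[(ii)] Every right module has a flat preenvelope if and only if $R$ is left coherent \cite[Proposition 5.1]{Eno}.
\item[(iii)] If $R$ is left coherent and $E$ is an injective left module, then $E^+$ is flat \cite[Theorem 1]{CS}.
\item[(iv)] Every chain map from a complex of projective modules to an acyclic complex of flat modules with flat cocycles is null-homotopic \cite[Theorem 8.6]{Nee}.
\end{enumerate}
\end{facts}

The next lemma is the version for envelopes of the T-nilpotence theorem in \cite[Section 1.4]{Xu}. We include the proof, since flat envelopes need not be injective maps.

\begin{lem}\label{L:sums}
Suppose that $\C$ is enveloping. For $n\geq1$ let $w_n\colon M_n\to F_n$ be a $\C$-envelope and let $f_n\colon F_n\to F_{n+1}$ satisfy $f_nw_n=0$. Then for every $x\in F_1$ there is an $m$ with $f_m\cdots f_1(x)=0$.
\end{lem}
\begin{proof}
The map $w=\bigoplus w_n$ is a preenvelope. Write $\bigoplus F_n=F\oplus D$ as in Facts~\ref{F}(i), and let $e$ be the projection onto $D$, so that $ew=0$. An element $y\in D$ lies in some $F_1\oplus\dots\oplus F_n$. Let $\varepsilon$ be the component of $e$ from this finite sum to itself. As $w_1\oplus\dots\oplus w_n$ is an envelope, $1-\varepsilon$ is an automorphism. It kills $y$, so $y=0$. Hence $w$ is an envelope.

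Let $f$ be the endomorphism of $\bigoplus F_n$ with components $f_n$. Since $fw=0$, the map $1-f$ is an automorphism. The preimage of $x$ under $1-f$ has components $x,\ f_1(x),\ f_2f_1(x),\dots$, and almost all of them are zero.
\end{proof}

\subsection{T-nilpotent ideals and Bass modules}
An ideal $I$ is \emph{right T-nilpotent} if for every sequence $a_1,a_2,\dots$ in $I$ some product $a_n\cdots a_1$ is zero. Equivalently, $XI\neq X$ for every non-zero right module $X$ \cite[Lemma 28.3]{AF}. When $I$ is fixed we write $\ov R=R/I$ and $\ov X=X/XI$, and similarly for maps and complexes.

The following two lemmas are standard, and their arguments go back to \cite{Bass}.

\begin{lem}\label{L:nak}
Let $I$ be right T-nilpotent.
\begin{enumerate}
\item[(i)] A map $h$ between flat modules is an isomorphism if $\ov h$ is.
\item[(ii)] A flat module $F$ is projective if $\ov F$ is projective over $\ov R$.
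\end{enumerate}
\end{lem}
\begin{proof}
(i) The cokernel of $h$ vanishes modulo $I$, so $h$ is surjective. As the target of $h$ is flat, $\ov{\Ker h}=\Ker\ov h=0$. Thus $\Ker h=0$.

(ii) Take an exact sequence $0\to K\to P\to F\to0$ with $P$ free. Then $K$ is flat, and modulo $I$ the sequence is split exact. Lift a retraction $\ov P\to\ov K$ to a map $P\to K$. Its restriction to $K$ is an automorphism by (i), so the sequence splits.
\end{proof}

\begin{lem}\label{L:bass}
Let $Q_0\to Q_1\to\cdots$ be a sequence of finitely generated projective modules over a ring, and suppose that its direct limit $Q$ is projective. Then the images of the maps $Q_n^*\to Q_0^*$ stabilise.
\end{lem}
\begin{proof}
Let $c_n\colon Q_n\to Q$ be the canonical maps and let $s$ be a section of $\bigoplus Q_n\to Q$. The image of $sc_0$ lies in some $Q_0\oplus\dots\oplus Q_k$. Let $t\colon\bigoplus Q_n\to Q_k$ be given by the transition maps on these summands and by zero on the others. Then $c_ktsc_0=c_0$, so $tsc_0$ and the transition map $Q_0\to Q_k$ become equal in some $Q_m$. Therefore $Q_0\to Q_m$ factors through $c_0$, and hence through every $Q_0\to Q_n$. Now dualise.
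\end{proof}

\section{Syzygy-perfect rings and flat resolvents}\label{S:res}

Throughout this section we work in the following setting.

\begin{set}
The ring $R$ is left coherent and $I$ is an ideal of $R$.
\end{set}

\begin{defn}\label{D:sp}
A left coherent ring $R$ is \emph{right syzygy-perfect} if it has an ideal $I$ with the following properties.
\begin{enumerate}
\item[(S1)] $I$ is right T-nilpotent.
\item[(S2)] The kernel of every map between finitely generated projective left modules is isomorphic to $Q/Z$, where $Q$ is finitely generated projective and $Z\subseteq IQ$.
\item[(S3)] For every sequence $\cdots\to L_2\to L_1\to L_0$ of finitely presented left modules, the images of the maps $\Tor_3^R(R/I,L_n)\to\Tor_3^R(R/I,L_0)$ stabilise.
\end{enumerate}
\end{defn}

\subsection{Resolvents}
Consider a complex of right modules
\begin{equation}\label{E:K}
K\colon\quad 0\to M\xrightarrow{u}F^0\xrightarrow{d}F^1\xrightarrow{d}F^2\to\cdots
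\end{equation}
in which all the $F^n$ are flat. Following \cite{Eno}, we call $K$ a \emph{resolvent} of $M$ if $\Hom_R(K,F)$ is exact for every flat module $F$. We call $K$ a \emph{weak resolvent} if $K\otimes_RE$ is exact for every injective left module $E$. We say that $K$ is \emph{minimal} if $d(F^n)\subseteq F^{n+1}I$ for all $n\geq0$.

Every resolvent is a weak resolvent, by Facts~\ref{F}(iii) and the isomorphism $(K\otimes_RE)^+\cong\Hom_R(K,E^+)$. If $K$ is a resolvent, then any map from $M$ to the first term of another complex of the form \eqref{E:K} extends to a chain map. Minimal weak resolvents are closed under direct limits. They are also closed under \emph{truncation}, that is, under passing from $K$ to
\[
0\to\Coker u\to F^1\to F^2\to\cdots .
\]

\begin{lem}\label{L:min}
Suppose that \textup{(S1)} holds and that $K$ is a minimal resolvent. Then $u$ is a flat envelope, and every $\varphi\colon F^0\to R$ with $\varphi u=0$ has image in $I$.
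\end{lem}
\begin{proof}
A map from $F^0$ to a flat module which vanishes on $u(M)$ factors through $d$, so it is zero modulo $I$. This gives the second claim. If $hu=u$, it also gives $\ov h=1$, and then $h$ is an automorphism by Lemma~\ref{L:nak}(i).
\end{proof}

Next we recall the balance of the right derived functors of the tensor product, due to Enochs and Jenda \cite[Chapter 8]{EJ}, in the form that we need.

\begin{lem}\label{L:psi}
There is a functor $\Psi$ from right $R$-modules to right $\ov R$-modules which preserves direct limits and satisfies $\Psi(M)\cong H^1(\ov{F^\bullet})$, naturally in weak resolvents \eqref{E:K}. In particular, $\Psi(M)\cong\ov{F^1}$ if $K$ is minimal.
\end{lem}
\begin{proof}
Let $L$ be a left module with an injective resolution $E^\bullet$. In the first quadrant double complex $F^\bullet\otimes_RE^\bullet$, the rows resolve the groups $M\otimes_RE^q$ and the columns resolve the groups $F^p\otimes_RL$. Hence $H^1(M\otimes_RE^\bullet)\cong H^1(F^\bullet\otimes_RL)$, naturally in $K$ and in $L$. Take $L=\ov R$ and set $\Psi(M)=H^1(M\otimes_RE^\bullet)$. The right action of $\ov R$ comes from functoriality in $L$.
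\end{proof}

We write $(-)^\vee$ for $\Hom_{\ov R}(-,\ov R)$.

\begin{lem}\label{L:fp}
Suppose that \textup{(S2)} holds. Then every finitely presented module $M$ has a minimal resolvent with finitely generated projective terms, so $\Psi(M)$ is finitely generated projective over $\ov R$. Moreover, \textup{(S3)} is equivalent to the following condition.
\begin{enumerate}
\item[(S3$'$)] For every sequence $M_0\to M_1\to\cdots$ of finitely presented right modules, the images of the maps $\Psi(M_n)^\vee\to\Psi(M_0)^\vee$ stabilise.
\end{enumerate}
\end{lem}
\begin{proof}
Let $q$ be a map between finitely generated projective left modules, and put $L=\Coker q$ and $M=\Coker q^*$. Then $M^*=\Ker q$. Every finitely presented left module $L$ arises in this way, and so does every finitely presented right module $M$.

Write $M^*=Q/Z$ as in (S2). The module $Z$ is again the kernel of a map between finitely generated projective modules. By iteration, $M^*$ has a resolution $Q_\bullet$ by finitely generated projective modules whose differentials vanish modulo $I$. For flat $F$ we have $\Hom_R(M,F)\cong F\otimes_RM^*$. Therefore $0\to M\to Q_0^*\to Q_1^*\to\cdots$ is a minimal resolvent, and
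\[
\Psi(M)^\vee\cong Q_1/IQ_1\cong\Tor^R_1(\ov R,M^*)\cong\Tor_3^R(\ov R,L).
\]
These isomorphisms are natural in $q$. A sequence as in (S3) or in (S3$'$) lifts to a sequence of morphisms between presentations, and dualising the latter gives a sequence of the other kind. The equivalence follows.
\end{proof}

\subsection{Cones}
Let $f\colon M\to M'$ be a map, and let $u\colon M\to P^\bullet$ and $u'\colon M'\to P'^\bullet$ be minimal resolvents with projective terms. The \emph{cone} of $f$ is the pushout $N$ of $f$ and $u\colon M\to P^0$.

\begin{lem}\label{L:cone}
With this notation the following hold.
\begin{enumerate}
\item[(i)] The sequence $\Psi(M)\to\Psi(M')\to\Psi(N)$ is exact.
\item[(ii)] Suppose that $N$ has a flat envelope $w\colon N\to F$ such that every $\varphi\colon F\to R$ with $\varphi w=0$ has image in $I$. Then $\Img\Psi(f)$ is a direct summand of $\Psi(M')$.
\end{enumerate}
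\end{lem}
\begin{proof}
Extend $f$ to a chain map $f^\bullet\colon P^\bullet\to P'^\bullet$. The mapping cone of the two augmented complexes has the form
\[
0\to M\to M'\oplus P^0\to G^0\xrightarrow{\partial}G^1\to\cdots,\qquad G^n=P'^n\oplus P^{n+1},
\]
and it becomes exact under $\Hom_R(-,F')$ for every flat $F'$. The cokernel of $M\to M'\oplus P^0$ is $N$. Hence $0\to N\to G^0\to G^1\to\cdots$ is a resolvent, and the inclusion $P'^\bullet\to G^\bullet$ extends $M'\to N$. By minimality, the map $\ov\partial\colon\ov{G^0}\to\ov{G^1}$ is given by $(a,b)\mapsto(\pm\ov{f^1}(b),0)$. Thus
\begin{equation}\label{E:im}
\Img\ov\partial=\Img\Psi(f)\oplus0\subseteq\Psi(M')\oplus\ov{P^2}.
\end{equation}
Since $\Psi(N)=H^1(\ov{G^\bullet})$, this proves (i).

For (ii), write $G^0=F\oplus D$ as in Facts~\ref{F}(i). The restriction of $\partial$ to $F$ vanishes on $w(N)$, and $G^1$ is projective, so $\partial(F)\subseteq G^1I$. The projection $G^0\to D$ vanishes on the image of $N$, so it factors through $\partial$. Hence $\partial$ restricts to a split monomorphism on $D$. It follows that $\Img\ov\partial=\ov\partial(\ov D)$ is a direct summand of $\ov{G^1}$, and we conclude by \eqref{E:im}.
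\end{proof}

\section{When $\F_0$ is enveloping, $R$ is syzygy-perfect}\label{S:nec}

\begin{set}\label{set:env}
Every right $R$-module has a flat envelope. We let $I$ be the set of all elements $\varphi(x)$, where $w\colon M\to F$ is a flat envelope of some module, $x\in F$, and $\varphi\colon F\to R$ satisfies $\varphi w=0$.
\end{set}

By Facts~\ref{F}(ii), $R$ is left coherent. We verify the conditions of Definition~\ref{D:sp} in turn. The first proposition is the counterpart of the argument by which covers of modules annihilated by an open ideal are shown to be torsion in \cite[Section 4]{BLG2}.

\begin{prop}\label{P:S1}
In Setting~\ref{set:env}, $I$ is an ideal which satisfies \textup{(S1)} and \textup{(S2)}.
\end{prop}
\begin{proof}
The set $I$ is closed under addition, because finite direct sums of envelopes are envelopes. Replacing $x$ by $xr$, or $\varphi$ by $r\varphi$, shows that $I$ is an ideal.

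Let $a_n=\varphi_n(x_n)$ be a sequence in $I$, with corresponding envelopes $w_n\colon M_n\to F_n$. Define $f_n\colon F_n\to F_{n+1}$ by $f_n(y)=x_{n+1}\varphi_n(y)$. Then $f_nw_n=0$, so Lemma~\ref{L:sums} gives an $m$ such that
\[
0=f_m\cdots f_1(x_1)=x_{m+1}a_m\cdots a_1 .
\]
Applying $\varphi_{m+1}$ we get $a_{m+1}\cdots a_1=0$. This proves (S1).

The kernel in (S2) has the form $M^*$ with $M$ finitely presented. Let $w\colon M\to P$ be a flat envelope. It factors through a finitely generated free module, which is then a flat preenvelope of $M$. So $P$ is finitely generated projective by Facts~\ref{F}(i). The map $w^*\colon P^*\to M^*$ is surjective. Every $\varphi$ in its kernel has image in $I$, and so belongs to $IP^*$ by the dual basis lemma. This proves (S2).
\end{proof}

As in \cite[Section 6]{BLG2}, we obtain the chain condition by approximating a module built from a Bass presentation.

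\begin{prop}\label{P:S3}
In Setting~\ref{set:env}, $I$ satisfies \textup{(S3)}.
\end{prop}
\begin{proof}
Let $g_n\colon M_n\to M_{n+1}$, $n\geq0$, be maps between finitely presented modules. By Lemma~\ref{L:fp}, each $M_n$ has a minimal resolvent with projective terms. The direct sum of these is a minimal resolvent of $M=\bigoplus M_n$. Let $g$ be the endomorphism of $M$ with components $g_n$, and put $\sigma=1-g$.

The cone of $\sigma$ has a flat envelope, and the hypothesis of Lemma~\ref{L:cone}(ii) holds by the definition of $I$. Hence the image of $\Psi(\sigma)$ is a direct summand of the projective $\ov R$-module $\bigoplus\Psi(M_n)$. Therefore
\[
\varinjlim\Psi(M_n)=\Coker\Psi(\sigma)
\]
is projective. Lemma~\ref{L:bass} gives (S3$'$), and Lemma~\ref{L:fp} gives (S3).
\end{proof}

\section{When $R$ is a syzygy-perfect ring}\label{S:suff}

We now turn to the converse.

\begin{set}\label{set:sp}
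The ring $R$ is left coherent and the ideal $I$ satisfies (S1), (S2) and (S3).
\end{set}

We will construct a minimal resolvent of every module as a direct limit. A direct limit of resolvents is a priori only a weak resolvent, so we first show that minimal weak resolvents are resolvents.

\subsection{Minimal weak resolvents are resolvents}

\begin{prop}\label{P:proj}
In Setting~\ref{set:sp}, $\Psi(M)$ is a projective $\ov R$-module for every module $M$.
\end{prop}
\begin{proof}
First let $f\colon M\to M'$ be a map between finitely presented modules. Its cone, formed with the resolvents of Lemma~\ref{L:fp}, is finitely presented. By Lemmas~\ref{L:fp} and~\ref{L:min} the cone satisfies the hypothesis of Lemma~\ref{L:cone}(ii). Hence
\begin{equation}\label{E:reg}
\Img\Psi(f)\text{ is projective for every map $f$ of finitely presented modules.}
\end{equation}

Now write an arbitrary module $M$ as the direct limit of finitely presented modules $M_i$ over a directed set $(\Lambda,\leq)$, so that $\Psi(M)=\varinjlim\Psi(M_i)$. Fix a well-ordering $\prec$ of $\Lambda$, unrelated to $\leq$. For $j\in\Lambda$, let $U_j\subseteq\Psi(M)$ be the sum of the images of the $\Psi(M_i)$ with $i\prec j$. Then $\Psi(M)$ has a continuous filtration whose factors are the images of the maps
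\[
\pi_j\colon\Psi(M_j)\to\Psi(M)/U_j .
\]
So it is enough to show that each $\Img\pi_j$ is projective.

Fix $j$. Consider the pairs $s=(A,k)$, where $A$ is a finite set of indices $i\prec j$ and $k$ is an upper bound of $A\cup\{j\}$ in $(\Lambda,\leq)$. They form a directed set under inclusion and $\leq$. Put $M_A=\bigoplus_{i\in A}M_i$. Let $N_s$ be the cone of the natural map $M_A\to M_k$, and let $g_s$ be the composite $M_j\to M_k\to N_s$.

By Lemma~\ref{L:cone}(i), the module $V_s=\Ker\Psi(g_s)$ consists of the elements whose image in $\Psi(M_k)$ lies in the sum of the images of the $\Psi(M_i)$ with $i\in A$. Thus the $V_s$ form a directed family, and their union is $\Ker\pi_j$.

Let $s=(A,k)\leq s'=(A',k')$. The composite $M_A\to M_k\to M_{k'}\to N_{s'}$ factors through $M_{A'}\to N_{s'}$, and hence through a projective module. So it extends to the flat preenvelope of $M_A$ used to define $N_s$. The pushout property now gives a map $N_s\to N_{s'}$ whose composite with $g_s$ is $g_{s'}$.

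Suppose that the family $(V_s)$ has no largest member. Then there are $s_1\leq s_2\leq\cdots$ with $V_{s_1}\subsetneq V_{s_2}\subsetneq\cdots$, and there is a sequence
\[
M_j\to N_{s_1}\to N_{s_2}\to\cdots
\]
whose composites starting at $M_j$ are the maps $g_{s_n}$. Since $\Psi(N_s)$ is projective, $V_s$ is the intersection of the kernels of the functionals in $\Img\Psi(g_s)^\vee$. Hence the images of the maps $\Psi(g_{s_n})^\vee$ do not stabilise, contrary to (S3$'$).

Therefore $\Ker\pi_j=V_s$ for some $s$. Then $\Img\pi_j\cong\Img\Psi(g_s)$, which is projective by \eqref{E:reg}.
\end{proof}

In the next proof we use Neeman's theorem to pass from pure-injective flat modules to all flat modules. Arguments of this type are familiar from the study of periodic modules, see \cite{BCE}.

\begin{prop}\label{P:weak}
In Setting~\ref{set:sp}, every minimal weak resolvent is a resolvent.
\end{prop}
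\begin{proof}
Let $K$ be a minimal weak resolvent as in \eqref{E:K}. Apply Lemma~\ref{L:psi} and Proposition~\ref{P:proj} to $K$ and to its iterated truncations. This shows that $\ov{F^n}$ is projective for all $n\geq1$. By Lemma~\ref{L:nak}(ii), $F^n$ is projective for all $n\geq1$.

We claim that every map $f\colon M\to F$ with $F$ flat factors through $u$. The left module $F^+$ is injective, so $F^{++}$ is flat. The embedding $F\to F^{++}$ is pure, so its cokernel is flat too. By iteration we obtain an acyclic complex
\[
G\colon\quad 0\to F\xrightarrow{\iota}G^0\xrightarrow{\partial}G^1\xrightarrow{\partial}\cdots
\]
of flat modules with flat cocycles, in which every $G^n$ is the character module of an injective left module. As $K$ is a weak resolvent, each complex $\Hom_R(K,G^n)$ is exact. Hence we can choose successively maps $g^n\colon F^n\to G^n$ with
\[
g^0u=\iota f,\qquad g^{n+1}d=\partial g^n .
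\]
The maps $g^n$ with $n\geq1$ form a chain map to $G$ from the complex of projective modules $0\to F^1\to F^2\to\cdots$. By Facts~\ref{F}(iv) it is null-homotopic. In particular, there are $h^1\colon F^1\to G^0$ and $h^2\colon F^2\to G^1$ with $g^1=\partial h^1+h^2d$. Then
\[
\partial(g^0-h^1d)=g^1d-\partial h^1d=h^2dd=0 .
\]
So $g^0-h^1d=\iota f'$ for some $f'\colon F^0\to F$. Since $du=0$, we have $f'u=f$, as claimed.

The claim applies also to the iterated truncations of $K$. This says that $\Hom_R(K,F)$ is exact.
\end{proof}

\subsection{The characterisation}

\begin{prop}\label{P:exist}
In Setting~\ref{set:sp}, every module has a minimal resolvent.
\end{prop}
\begin{proof}
Finitely presented modules are covered by Lemma~\ref{L:fp}. We proceed by induction on an infinite cardinal $\kappa$ such that $M$ has generators $(x_\beta)_{\beta<\kappa}$ and relations $(r_\beta)_{\beta<\kappa}$. For $\alpha\leq\kappa$, let $M_\alpha$ be the module defined by the relations $r_\beta$ with $\beta<\alpha$, on the generators which occur in them together with the $x_\beta$ with $\beta<\alpha$. This is a continuous direct system with $M_0=0$ and $M_\kappa=M$. For $\alpha<\kappa$, the module $M_\alpha$ has fewer than $\kappa$ generators and relations.

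We lift this system to a direct system of minimal resolvents $K_\alpha$, starting with $K_0=0$. At a successor step, the induction hypothesis gives a minimal resolvent $K_{\alpha+1}$ of $M_{\alpha+1}$. The map $M_\alpha\to M_{\alpha+1}$ extends to a chain map, because $K_\alpha$ is a resolvent. At a limit ordinal $\alpha\leq\kappa$ we put $K_\alpha=\varinjlim_{\beta<\alpha}K_\beta$. This is a minimal weak resolvent of $M_\alpha$, hence a resolvent by Proposition~\ref{P:weak}. The complex $K_\kappa$ is the one required.
\end{proof}

We can now put the two directions together.

\begin{thm}\label{T:main}
The following are equivalent for a ring $R$.
\begin{enumerate}
\item[(i)] Every right $R$-module has a flat envelope.
\item[(ii)] $R$ is right syzygy-perfect, that is, $R$ is left coherent and has an ideal $I$ satisfying \textup{(S1)}, \textup{(S2)} and \textup{(S3)}.
\end{enumerate}
When these conditions hold, the cokernel of every flat envelope has a projective flat envelope.
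\end{thm}
\begin{proof}
(i) $\Rightarrow$ (ii) follows from Facts~\ref{F}(ii) and Propositions~\ref{P:S1} and~\ref{P:S3}.

(ii) $\Rightarrow$ (i) follows from Proposition~\ref{P:exist} and Lemma~\ref{L:min}.

If \eqref{E:K} is a minimal resolvent, then $\Coker u\to F^1$ is a flat envelope, again by Lemma~\ref{L:min}. The module $F^1$ is projective by Proposition~\ref{P:proj} and Lemma~\ref{L:nak}(ii).
\end{proof}

\begin{cor}
Every right module over a semiprime ring $R$ has a flat envelope if and only if $R$ is left coherent and $\wdim R\leq2$.
\end{cor}
\begin{proof}
A right T-nilpotent ideal lies in the prime radical \cite[(23.15)]{Lam}, so the only possible choice is $I=0$. For this choice (S3) is trivial, and (S2) says that finitely presented left modules have projective dimension at most two.
\end{proof}

\section{Commutative syzygy-perfect rings}\label{S:comm}

Let $R$ be commutative. Call an idempotent $e$ \emph{artinian} if the ring $eR$ is artinian, and let $\fa$ be the ideal generated by the artinian idempotents. The ideals $eR$ with $e$ artinian form a directed family, so $R/\fa=\varinjlim R/eR$ is a flat $R$-module.

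\begin{thm}\label{T:comm}
Every module over a commutative ring $R$ has a flat envelope if and only if $R$ is coherent and $\wdim R/\fa\leq2$.
\end{thm}
\begin{proof}
Suppose that flat envelopes exist, and let $I$ be as in Theorem~\ref{T:main}. Let $L$ be finitely presented. By (S2), $L$ has a resolution $Q_\bullet$ by finitely generated projective modules such that $Q_{n+1}\to Q_n$ vanishes modulo $I$ for all $n\geq2$. Thus $\Tor_3^R(\ov R,L)=\ov{Q_3}$. The annihilator of $Q_3$ is $(1-e)R$ for an idempotent $e$, and $eR$ is a direct summand of a finite power of $Q_3$.

Let $t_1,t_2,\ldots\in R$, and apply (S3) to the multiplications by the $t_n$ on $L$. The chain $t_1\cdots t_n\ov{Q_3}$ stabilises, and hence so does the chain $t_1\cdots t_n(eR/eI)$. So $eR/eI$ has the descending chain condition on principal ideals, and it is perfect by \cite[Theorem P]{Bass}. Since $eI$ is T-nilpotent, $eR$ is perfect as well. A commutative perfect coherent ring is artinian \cite[Theorems 3.3 and 3.4]{Ch}. Therefore $e\in\fa$ and $Q_3/\fa Q_3=0$.

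It follows that $L/\fa L$ has projective dimension at most two over $R/\fa$. Every finitely presented $R/\fa$-module has this form, so $\wdim R/\fa\leq2$.

Conversely, suppose that $R$ is coherent and $\wdim R/\fa\leq2$. Let $I$ be the sum of the radicals $J(eR)$ with $e$ artinian. If $a_1\in J(eR)$ and $a_2,\dots,a_n\in I$, then $a_n\cdots a_1\in J(eR)^n$. This gives (S1).

Let $q$ be a map between finitely generated projective modules, and put $N=\Ker q$ and $L=\Coker q$. The module $N$ is finitely presented, say by a matrix $A$. As $R/\fa$ is flat over $R$ and $\wdim R/\fa\leq 2$, the $R/\fa$-module $N/\fa N$ is projective. So $ABA\equiv A$ modulo $\fa$ for some matrix $B$. This congruence already holds modulo $eR$ for an artinian idempotent $e$, and so $(1-e)N$ is projective.

The module $eN$ has a projective cover $Q\to eN$ over $eR$, whose kernel lies in $J(eR)Q\subseteq IQ$. This gives (S2). Finally, $\Tor_3^R(\ov R,L)\cong\Tor^R_1(\ov R,eN)$ has finite length, which gives (S3). We conclude by Theorem~\ref{T:main}.
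\end{proof}

\begin{expl}
Let $k$ be a field and $D=k[x]/(x^2)$. Let $R_2$ be the ring of eventually constant sequences in $D$, and let $R_1$ be the subring of sequences whose eventual value lies in $k$. In both rings $\fa$ consists of the finitely supported sequences, so $R_1/\fa\cong k$ and $R_2/\fa\cong D$.

A finitely generated ideal of $R_1$ is the sum of an ideal of an artinian factor $eR_1$ and of either $0$ or $(1-e)R_1$. So $R_1$ is coherent, and all $R_1$-modules have flat envelopes. However, $R_1$ is not the product of a perfect ring and a ring of weak global dimension at most two.

Some $R_2$-module has no flat envelope, although every localisation of $R_2$ at a prime ideal is isomorphic to the artinian ring $D$.
\end{expl}

\section{When the FP-injective modules form an enveloping class}\label{S:fp}

In this section $R$ is again an arbitrary ring. A module $F$ is \emph{FP-injective} if $\Ext^1_R(M,F)=0$ for every finitely presented $M$. Equivalently, whenever $K$ is a finitely generated submodule of a finitely generated free module $P$, every map $K\to F$ extends to $P$. This class is closed under direct sums and direct summands, and FP-injective preenvelopes are injective maps.

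Call an inclusion $X\subseteq Y$ \emph{admissible} if every map from $X$ to an FP-injective module extends to $Y$. Admissible inclusions are closed under pushouts and transfinite composition. In particular, $X\subseteq Y$ is admissible if $Y/X$ is filtered by finitely presented modules.

We use the Eklof--Trlifaj theorem and the Hill lemma \cite[Theorems 6.11 and 7.10]{GT} in the following form.
\begin{enumerate}
\item[(H)] Every module $X$ is a submodule of an FP-injective module $G$ such that $G/X$ is filtered by finitely presented modules. Moreover, each finite subset of $G$ lies in a submodule $G'\supseteq X$ such that $G'/X$ is finitely presented and $G/G'$ is filtered by finitely presented modules.
\end{enumerate}

\begin{lem}\label{L:noeth}
Suppose that every module has an FP-injective envelope, and let $X\subseteq F$ be one. Then $X$ is essential in $F$, and every finitely generated submodule of $F/X$ is noetherian.
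\end{lem}
\begin{proof}
Take $G$ as in (H). By Facts~\ref{F}(i), we may assume that $X\subseteq F\subseteq G$. Let $y\in F$ satisfy $yR\cap X=0$, and choose $G'$ as in (H) with $y\in G'$. Then $G'/(X\oplus yR)$ is finitely presented, so $X\oplus yR\subseteq G$ is admissible. Hence the map $X\oplus yR\to F$ which fixes $X$ and kills $y$ extends to an endomorphism of $F$. This endomorphism is an automorphism, so $y=0$. Thus every FP-injective envelope is essential.

Let $X\subseteq Y\subseteq F$, and let $Y\subseteq F'$ be an FP-injective envelope. There are maps $\alpha\colon F'\to F$ fixing $Y$ and $\beta\colon F\to F'$ fixing $X$. The map $\alpha$ is injective because $Y$ is essential in $F'$. It is surjective because $\alpha\beta$ is an automorphism. Therefore $Y\subseteq F$ is admissible.

Now let $X\subseteq Y_1\subseteq Y_2\subseteq\dots\subseteq N\subseteq F$ with $N/X$ finitely generated, and put $Y=\bigcup Y_n$. As in the proof of the Bass--Papp theorem, consider the natural map $Y\to\bigoplus_nE(Y/Y_n)$, where $E(-)$ denotes the injective envelope. Its target is FP-injective, so it extends to $N$. The extension vanishes on $X$, so its image lies in a finite subsum. Hence $Y=Y_n$ for some $n$.
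\end{proof}

The next lemma adapts the construction of injective envelopes by Eckmann and Schopf \cite{ES}.

\begin{lem}\label{L:ES}
Let $X\subseteq G$ with $G$ FP-injective. Suppose that $Y\subseteq G$ is admissible whenever $X\subseteq Y\subseteq G$. Then $X$ has an FP-injective envelope.
\end{lem}
\begin{proof}
Let $F$ be a maximal essential extension of $X$ inside $G$, and let $W\subseteq G$ be maximal with $W\cap F=0$. The map $F\oplus W\to G$ which fixes $F$ and kills $W$ extends to an endomorphism $s$ of $G$. Since $F$ embeds essentially in $G/W$, the map $s$ induces an isomorphism from $G/W$ onto an essential extension of $F$. Hence $s(G)=F$. So $F$ is a direct summand of $G$, and $X\subseteq F$ is an FP-injective preenvelope.

An endomorphism $h$ of $F$ which fixes $X$ is injective. Its image is FP-injective and contains $X$, so the identity of $h(F)$ extends to $G$. Thus $h(F)$ is an essential direct summand of $F$, and $h$ is surjective.
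\end{proof}

\begin{thm}\label{T:fp}
The following are equivalent for a ring $R$.
\begin{enumerate}
\item[(i)] Every right $R$-module has an FP-injective envelope.
\item[(ii)] For every finitely generated submodule $K$ of a finitely generated free right module $P$, there is a map $g$ from $P$ to a finitely presented module such that $g$ is injective on $K$ and $g(P)/g(K)$ is noetherian.
\end{enumerate}
\end{thm}
\begin{proof}
(i) $\Rightarrow$ (ii). Apply (H) to $X=P$. Then $K\subseteq G$ is an FP-injective preenvelope, so $G=F\oplus D$ where $K\subseteq F$ is an envelope. Let $g\colon P\to F$ be the restriction of the projection. It fixes $K$, and $g(P)/K$ is noetherian by Lemma~\ref{L:noeth}. Finally, $g(P)$ lies in a submodule $G'$ as in (H), and $G'$ is finitely presented because $P$ and $G'/P$ are.

(ii) $\Rightarrow$ (i). For each pair $K\subseteq P$ choose $g\colon P\to C$ as in (ii). Identify $K$ with $g(K)$ and put $P_K=g(P)$. Any module $Z$ with $K\subseteq Z\subseteq P_K$ is finitely generated, so $C/Z$ is finitely presented. Hence $Z\subseteq P_K$ is admissible.

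Let $X$ be a module. The small object argument gives a continuous chain $(G_\alpha)$ with $G_0=X$ and union $G$, with two properties. Each $G_\alpha\subseteq G_{\alpha+1}$ is a pushout of one of the inclusions $K\subseteq P_K$, and every map $K\to G$ extends to $P_K$. Composing with $g$, we see that every map $K\to G$ extends to $P$. So $G$ is FP-injective.

Let $X\subseteq Y\subseteq G$. The inclusion $Y+G_\alpha\subseteq Y+G_{\alpha+1}$ is a pushout of $Z\subseteq P_K$, where $Z\supseteq K$ is the preimage of $Y+G_\alpha$ under $P_K\to G_{\alpha+1}$. So it is admissible. Therefore $Y\subseteq G$ is admissible, and Lemma~\ref{L:ES} applies.
\end{proof}

\begin{cor}
Let $R$ have finite right uniform dimension, for instance let $R$ be a commutative domain. Then every right module has an FP-injective envelope if and only if $R$ is right noetherian.
\end{cor}
\begin{proof}
Over a right noetherian ring, FP-injective modules are injective. Conversely, a right ideal $H$ has a finitely generated essential submodule $K$. Take $g$ as in Theorem~\ref{T:fp}(ii) for $K\subseteq R$. Then $g$ is injective on $H$, so $H/K$ embeds in the noetherian module $g(R)/g(K)$. Hence $H$ is finitely generated.
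\end{proof}

We close with a ring which has FP-injective envelopes but is not coherent.

\begin{expl}
Let $k$ be a field, and consider the commutative local ring
\[
R=k\oplus\bigoplus_{i\geq1}x_ik[[x_i]],\qquad x_ix_j=0\ \text{ for } i\neq j .
\]
The annihilator of $x_1$ is not finitely generated, so $R$ is not coherent. Put $\m_n=\bigoplus_{i\leq n}x_ik[[x_i]]$.

Let $K$ be a finitely generated submodule of a finitely generated free module $P$. Since $R$ is local, we can write $P=P'\oplus P''$ and $K=P'\oplus K''$, where $P'$ and $P''$ are free and $K''\subseteq P''\m_n$ for some $n$. Let $y=x_1+\dots+x_n$. Multiplication by $y$ is injective on $\m_n$, and $yR\cong k\oplus\m_n$ is a noetherian module. Hence the endomorphism of $P$ which is the identity on $P'$ and multiplication by $y$ on $P''$ satisfies Theorem~\ref{T:fp}(ii). So every $R$-module has an FP-injective envelope.
\end{expl}

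\end{document}
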